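# A short proof of Ciucu's Coulomb law for holes in lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the correlation of distant triangular holes of even side in a lozenge tiling obeys the laws of two-dimensional electrostatics. We give a short proof of his theorem, for arbitrary total charge and with the same constant and error term. We start, as he does, from Kenyon's determinant formula. Integration by parts and Gaussian elimination then split the matrix, to leading order, into two classical Cauchy–Vandermonde matrices. The argument does not use the shapes of the holes.

## 1. The theorem

### Definitions

Draw the unit triangular lattice with one family of lines vertical. Its unit triangles are called *right* or *left monomers*, according to the way they point. Label a monomer by $v=(x,y)\in\mathbb Z^2$ if the midpoint of its vertical side is $xe^{-\mathrm i\pi/6}+ye^{\mathrm i\pi/6}$. Euclidean length is then given by $|v|^2=x^2+xy+y^2$.

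A *hole* is a finite set of monomers that can be split into pairs sharing a vertex. It need not be connected. Its *charge* is the number of right monomers minus the number of left monomers, and is even. A hole is *pure* if all its monomers point the same way.

Let $W(w)$ be the left-pointing triangle of side 2 whose tip monomer has label $w$. Following Ciucu [C1], who writes $\hat\omega$, define the *correlation* of a hole $H$ of charge $2m$ as follows.

- If $m=0$, then $\omega(H)$ is the limit as $N\to\infty$ of the number of lozenge tilings of the $N\times N$ lattice torus with $H$ removed, divided by the number with nothing removed.
- If $m>0$, then $\omega(H)=\lim_{a\to\infty}(3a)^{2m}\,\omega\big(H\cup W(3a,0)\big)$.
- If $m<0$, then $\omega(H)$ is the correlation of the mirror image of $H$ in a vertical lattice line.

We prove in Section 3 that the limits for $m>0$ exist.

**Theorem.** Fix holes $H_1,\dots,H_n$ of charges $2s_1,\dots,2s_n$ and a constant $K$. Put $\gamma=2\sum_{i<j}s_is_j$. Let $v_1,\dots,v_n\in\mathbb Z^2$ satisfy $|v_i|\le KR$ and $|v_i-v_j|\ge R/K$ for $i\ne j$. Then, uniformly as $R\to\infty$,

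$$
\omega\Big(\bigcup_i (H_i+v_i)\Big)=\Big(\frac{2\pi}{\sqrt3}\Big)^{\sum|s_i|-|\sum s_i|}\ \prod_i\omega(H_i)\prod_{i<j}|v_i-v_j|^{2s_is_j}+O(R^{\gamma-1}).
$$

**Ciucu's theorem is contained in the pure case.** If we remove the $2s$ monomers along the vertical side of a triangle of side $2s$, the rest of the triangle is covered by forced lozenges, one column after another. So in every tiling count the triangle may be replaced by these $2s$ monomers, which form a pure hole. In particular we replace $W(w)$ by the left monomers $w+(1,0)$ and $w+(0,1)$.

Taking the $H_i$ to be triangles of even side and $v_i=R(x_i,y_i)$ now gives the main result of [C1], Theorem 1.1. It does not matter between which points of the holes distances are measured, since a bounded change is absorbed by the error term. Taking each $H_i$ to be a collinear family of like-oriented triangles of side 2 gives Theorems 1.2 and 1.3 of [C1]. Section 6 recovers the explicit values of $\omega(H_i)$ found there.

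### The one cited input

We use the same starting formula as [C1].

**Kenyon's formula** ([K1], [K2, Theorem 2.3]; recalled in this form in [C5, §3]). If $H$ is a hole of charge 0, then $\omega(H)$ exists and

$$
\omega(H)=\big|\det\big(P(r-\ell)\big)_{r,\ell}\big|,\qquad
P(x,y)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{e^{\mathrm i(x\theta+y\phi)}\,d\theta\,d\phi}{1+e^{-\mathrm i\theta}+e^{-\mathrm i\phi}},\tag{1}
$$

where $r$ runs over the right monomers of $H$ and $\ell$ over the left ones.

Everything else is proved below.

### Previous work and what is new

The problem goes back to Fisher and Stephenson [FS]. The only proof of Ciucu's full theorem known to us is the original one. The later papers [C3, C5] build on its method. They allow more general positions, but keep collinear holes with a divisibility condition on the slope.

Ciucu conjectured a Coulomb law for all finite sets of monomers [C2]. Dubédat [D] obtained the asymptotics for neutral systems of single monomers, using families of Cauchy–Riemann operators. Odd charges are treated neither in [C1] nor here. Ciucu [C4] also extended the Coulomb law to doubly periodic bipartite graphs. We know [C4] only through later descriptions such as that in [C5], and claim no priority over it for the class of holes allowed.

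What is new here is the proof. We keep two ideas of [C1]: excess charge is encoded by extra columns, and rows and columns are recombined before passing to the limit. The computations that carry out these ideas are replaced as follows.

| Step | In [C1] | Here |
|---|---|---|
| Asymptotics of the entries | Laplace's method twice, with hypergeometric and finite-difference identities (§§4, 6, 7) | One integration by parts, valid in all directions |
| Cancellations within a hole | Explicit divided differences for collinear holes (§5) | Gaussian elimination, never made explicit |
| The limiting determinant | Factor exhaustion with two deformations and ${}_2F_1$, ${}_3F_2$ sums (§§8–12, 14, Appendix) | A factorization into two Cauchy–Vandermonde matrices |
| The factor $\prod\omega(H_i)$ | Comparison of two product formulas (§§2, 13) | The pivots of the elimination |

Sections 2–5 prove the pure case. Section 7 removes the purity assumption and is not needed for Ciucu's results.

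## 2. Integration by parts

On the torus $(\mathbb R/2\pi\mathbb Z)^2$ put

$$
p=1+e^{-\mathrm i\theta}+e^{-\mathrm i\phi},\qquad e_v=e^{\mathrm i(x\theta+y\phi)},\qquad \langle f\rangle=\frac1{4\pi^2}\iint\frac fp\,d\theta\,d\phi ,
$$

so that $P(v)=\langle e_v\rangle$. The zero set of $p$ is $Z=\{\pm(2\pi/3,-2\pi/3)\}$. The letter $\xi$ always runs over these two points. That they govern the decay of $P$ is well known [KOS].

Near each $\xi$, the map $p$ is a diffeomorphism onto a neighbourhood of $0\in\mathbb C$. Hence $1/p$ is integrable and $\langle f\rangle=O(\sup|f|)$.

We differentiate along the complex vector field

$$
D=e^{-\mathrm i\theta}\partial_\phi-e^{-\mathrm i\phi}\partial_\theta ,
$$

chosen so that $Dp=0$. We have

$$
De_v=\lambda_ve_v,\qquad\text{where}\quad \lambda_v=\mathrm i\,(ye^{-\mathrm i\theta}-xe^{-\mathrm i\phi}).
$$

The function $\lambda_v$ is linear in $v$, and $|\lambda_v(\xi)|=|v|$ at both zeros.

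**Lemma 1.** There are constants $c_\xi=\pm\frac1{2\pi}$ such that $\langle Df\rangle=\sum_\xi c_\xi f(\xi)$ for all smooth $f$.

*Proof.* This is a form of the Cauchy–Pompeiu formula. Away from $Z$,

$$
d\Big(f\,\frac{dp}{p}\Big)=\mathrm i\,\frac{Df}{p}\,d\theta\wedge d\phi .
$$

Apply Stokes' theorem on $\{|p|\ge\varepsilon\}$. The boundary is one small loop around each $\xi$. On it $dp/p=\mathrm i\,d\arg p$, and $p$ goes once around a circle. So its contribution tends to $\pm2\pi\mathrm i f(\xi)$ as $\varepsilon\to0$. ∎

**Lemma 2.** Fix $k\ge0$. There are numbers $a_{j,\xi}(v)$, independent of $f$, such that for each smooth $f$, as $|v|\to\infty$,

$$
\langle fe_v\rangle=\sum_\xi\sum_{j<k}a_{j,\xi}(v)\,D^jf(\xi)+(-1)^k\sum_\xi\frac{c_\xi\,e_v(\xi)}{\lambda_v(\xi)^{k+1}}\,D^kf(\xi)+O(|v|^{-k-2}).
$$

*Proof.* The functions $\lambda_v/|v|$ have modulus 1 on $Z$, and each of their derivatives is bounded uniformly in $v$. So on some fixed neighbourhood $U$ of $Z$, the function $1/\lambda_v$ and each of its derivatives is $O(1/|v|)$.

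If $f$ vanishes near $Z$, then $f/p$ is smooth and its Fourier coefficients decay faster than any power. Using a cutoff equal to 1 near $Z$, we may therefore assume that $f$ is supported in $U$.

Put $Lf=-D(f/\lambda_v)$. Then $fe_v=D(fe_v/\lambda_v)+(Lf)e_v$. Applying this identity and Lemma 1 a total of $k+2$ times gives

$$
\langle fe_v\rangle=\sum_\xi\frac{c_\xi\,e_v(\xi)}{\lambda_v(\xi)}\sum_{j=0}^{k+1}L^jf(\xi)+\big\langle (L^{k+2}f)\,e_v\big\rangle .
$$

Since $\sup|L^jf|=O(|v|^{-j})$, the remainder and the terms with $j=k+1$ are $O(|v|^{-k-2})$. By Leibniz's rule, $L^jf$ equals $(-\lambda_v)^{-j}D^jf$ plus a combination of $f,\dots,D^{j-1}f$ with coefficients independent of $f$. Collecting the terms with $j\le k$ gives the formula. ∎

## 3. A determinant for charged holes

Let $H$ have charge $2m\ge0$. Define a square matrix $M(H)$ with one row for each right monomer $r$ of $H$ and with two kinds of columns:

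$$
\big(\langle e_re_{-\ell}\rangle\big)_r\quad(\ell\text{ a left monomer of }H),\qquad\qquad
\big(D^he_r(\xi)\big)_r\quad(0\le h<m,\ \xi\in Z).
$$

The columns of the first kind come first, and the others follow in order of increasing $h$. Put $\kappa=\sqrt3/(4\pi^2)$.

**Proposition 3.** The correlation $\omega(H)$ exists and equals $\kappa^m|\det M(H)|$. If $m>0$, then $|w|^{2m}\omega(H\cup W(w))\to\omega(H)$ as $|w|\to\infty$ in any manner.

*Proof.* We use induction on $m$. The case $m=0$ is (1). Let $m=k+1$ and $H'=H\cup W(w)$. Up to the order of the columns, $M(H')$ arises from $M(H)$ by replacing the two columns $(D^ke_r(\xi))_r$ with

$$
\big(\langle e_r\,g\,e_{-w}\rangle\big)_r,\qquad g\in\{e^{-\mathrm i\theta},e^{-\mathrm i\phi}\}.
$$

Apply Lemma 2 with $f=e_rg$ and $v=-w$, and expand by Leibniz's rule. The terms containing $D^he_r(\xi)$ with $h<k$ are multiples of other columns of $M(H')$, so we may drop them. The two new columns then have entries

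$$
\sum_\xi b_\xi\,g(\xi)\,D^ke_r(\xi)+O(|w|^{-m-1}),\qquad |b_\xi|=\frac{|w|^{-m}}{2\pi},
$$

where $b_\xi$ does not depend on $r$ or $g$. The $2\times2$ matrix $(g(\xi))_{g,\xi}$ has determinant of modulus $\sqrt3$, and the other columns do not depend on $w$. Hence

$$
|w|^{2m}|\det M(H')|\to\kappa\,|\det M(H)|.
$$

By induction $\omega(H')=\kappa^{m-1}|\det M(H')|$, which finishes the proof. ∎

Let $-H$ be the half-turn of $H$: a right monomer $v$ becomes the left monomer $-v$, and conversely. For every hole,

$$
\omega(-H)=\omega(H).\tag{2}
$$

For charge 0, the half-turn just transposes the matrix in (1). For other charges, note that translations and the reflection $(x,y)\mapsto(y,x)$ preserve (1) and permute the triangles $W(w)$, changing $|w|$ by a bounded amount. By Proposition 3 and induction on $m$, they preserve $\omega$ for all $m\ge0$. The half-turn differs from the mirror image in the definition of $\omega$ by such maps, and (2) follows.

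## 4. The Cauchy–Vandermonde determinant

The next lemma is classical; see for example [CM]. It is also equivalent, up to sign, to Theorem A.1 of [C1]. We include its short proof.

**Lemma 4.** Let $z_1,\dots,z_n\in\mathbb C$ be distinct, and let $s_1,\dots,s_n$ be integers with sum $m\ge0$. Let $C(z)$ be the square matrix with rows $(i,k)$ for $0\le k<s_i$, columns $(j,k')$ for $0\le k'<-s_j$, and further columns $h$ for $0\le h<m$, whose entries are respectively

$$
\binom{k+k'}{k}\frac1{(z_j-z_i)^{k+k'+1}}\qquad\text{and}\qquad\binom hk z_i^{\,h-k}.
$$

The latter is 0 if $h<k$. Then $|\det C(z)|=\prod_{i<j}|z_i-z_j|^{s_is_j}$.

*Proof.* Let $t=\sum_{s_j<0}|s_j|$, and let $\Delta$ denote the Vandermonde product. For variables $x_1,\dots,x_{t+m}$ and $y_1,\dots,y_t$,

$$
\det\Big[\ \frac1{y_b-x_a}\ \Big|\ x_a^h\ \Big]=\pm\frac{\Delta(x)\Delta(y)}{\prod_{a,b}(y_b-x_a)}.
$$

Indeed, multiply row $a$ by $\prod_b(y_b-x_a)$. The determinant becomes a polynomial of degree $\binom{t+m}2+\binom t2$ that is alternating in the $x$'s and in the $y$'s. It is therefore a constant times $\Delta(x)\Delta(y)$. Setting $x_b=y_b$ for $b\le t$ makes the matrix block triangular and shows that the constant is $\pm1$.

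Now split the $x$'s into groups of sizes $s_i>0$ and the $y$'s into groups of sizes $-s_j>0$. Replace the rows or columns of each group by their successive divided differences. This removes from $\Delta(x)\Delta(y)$ the factors internal to a group. Let each group tend to its point $z_i$. The divided differences tend to Taylor coefficients, so the matrix tends to $C(z)$, up to the signs of columns. ∎

## 5. Proof of the theorem for pure holes

Let $H=\bigcup_i(H_i+v_i)$. By (2) we may assume that $m=\sum s_i\ge0$. Put $t=\sum_{s_j<0}|s_j|$, so that $\sum|s_i|=m+2t$.

**Step 1: eliminate within each hole.** Suppose $s_i>0$. Bring $M(H_i)$ to upper triangular form by row operations of determinant $\pm1$. Each row depends linearly on its function $e_r$. So the operations replace the $2s_i$ functions $e_r$ by linear combinations $f_{i,k,\alpha}$, where $0\le k<s_i$ and $\alpha\in\{1,2\}$, such that

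$$
D^hf_{i,k,\alpha}=0\ \text{ on }Z\quad\text{for all }h<k.\tag{3}
$$

The diagonal $2\times2$ blocks are $B_{i,k}(\alpha,\xi)=D^kf_{i,k,\alpha}(\xi)$.

If $s_i<0$, do the same for $-H_i$. Its rows belong to the functions $e_{-\ell}$ with $\ell\in H_i$. In both cases, Proposition 3 and (2) give

$$
\omega(H_i)=\kappa^{|s_i|}\prod_{0\le k<|s_i|}|\det B_{i,k}|.\tag{4}
$$

Nothing in this step depends on $R$ or on the $v_i$.

**Step 2: estimate the entries.** In $M(H)$, apply the same operations to the rows of each positive hole and to the columns of each negative hole. This preserves $|\det M(H)|$. The entries of row $(i,k,\alpha)$ become

$$
\big\langle f_{i,k,\alpha}\,f_{j,k',\beta}\;e_{v_i-v_j}\big\rangle\ \text{ in column }(j,k',\beta),\qquad
D^h(f_{i,k,\alpha}\,e_{v_i})(\xi)\ \text{ in column }(h,\xi).
$$

Multiply row $(i,k,\alpha)$ by $R^k$, column $(j,k',\beta)$ by $R^{k'+1}$, and column $(h,\xi)$ by $R^{-h}$. Call the result $\widetilde M$. The exponents add up to

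$$
\sum_is_i(s_i-1)-m(m-1)=\sum_i s_i^2-m^2=-\gamma ,
$$

so $|\det M(H)|=R^{\gamma}|\det\widetilde M|$.

Put $z_i^\xi=\lambda_{v_i}(\xi)/R$. These numbers are bounded, and $|z_i^\xi-z_j^\xi|=|v_i-v_j|/R\ge1/K$ for $i\ne j$.

By (3) and Leibniz's rule, the $D$-derivatives of $f_{i,k,\alpha}f_{j,k',\beta}$ of order less than $k+k'$ vanish at $\xi$. The one of order $k+k'$ equals $\binom{k+k'}kB_{i,k}(\alpha,\xi)B_{j,k'}(\beta,\xi)$. So by Lemma 2, the entry of $\widetilde M$ in column $(j,k',\beta)$ is

$$
\sum_\xi\Big[e_{v_i}(\xi)B_{i,k}(\alpha,\xi)\Big]\ \frac{\binom{k+k'}{k}}{(z_j^\xi-z_i^\xi)^{k+k'+1}}\ \Big[-c_\xi\,e_{-v_j}(\xi)B_{j,k'}(\beta,\xi)\Big]+O(1/R).\tag{5}
$$

Next, $D^ae_{v_i}=\big(\lambda_{v_i}^a+O(R^{a-1})\big)e_{v_i}$ for each $a\ge0$. So by (3) and Leibniz's rule, the entry in column $(h,\xi)$ is

$$
\Big[e_{v_i}(\xi)B_{i,k}(\alpha,\xi)\Big]\ \binom hk(z_i^\xi)^{h-k}+O(1/R).\tag{6}
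$$

**Step 3: factor the matrix.** Formulas (5) and (6) say that

$$
\widetilde M=X\,\Big(\bigoplus_{\xi\in Z}C(z^\xi)\Big)\,Y+O(1/R).
$$

Here $X$ is block diagonal, with the left brackets as its $2\times2$ blocks. The matrix $Y$ is block diagonal, with the right brackets of (5) as $t$ of its blocks and the identity on the columns $(h,\xi)$.

All entries are bounded, $|e_v(\xi)|=1$ and $|c_\xi|=1/(2\pi)$. Lemma 4, used once for each $\xi$, therefore gives

$$
|\det\widetilde M|=(2\pi)^{-2t}\prod_{i,k}|\det B_{i,k}|\ \prod_{i<j}\Big(\frac{|v_i-v_j|}R\Big)^{2s_is_j}+O(1/R).\tag{7}
$$

Finally, $\omega(H)=\kappa^mR^\gamma|\det\widetilde M|$ by Proposition 3. Substitute (7), and use (4) to replace the blocks $B_{i,k}$ by $\prod_i\omega(H_i)$. The remaining constant is

$$
\kappa^m\,(2\pi)^{-2t}\,\kappa^{-m-2t}=\Big(\frac{2\pi}{\sqrt3}\Big)^{2t},
$$

and $2t=\sum|s_i|-|\sum s_i|$. This proves the theorem for pure holes, and with it Theorems 1.1–1.3 of [C1]. ∎

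## 6. The correlations of single holes

We now recover the explicit constants of [C1]. They are positive, so for these holes the theorem has relative error $O(1/R)$. By (2) it suffices to treat right-pointing holes.

**A triangle of side $2s$.** Take the right monomers $(a,-a)$ for $0\le a<2s$. Their functions are $\tau^a$, where $\tau=e_{(1,-1)}$. On $Z$ we have $\tau=e^{\pm4\pi\mathrm i/3}$ and $|D\tau|=1$.

For a polynomial $F$, the chain rule gives $D^h(F(\tau))=(D\tau)^hF^{(h)}(\tau)$ plus terms with lower derivatives of $F$. Column operations remove those terms. What remains, apart from column factors of modulus $h!$, is the transpose of the matrix of Lemma 4 with $s_1=s_2=s$ and $|z_1-z_2|=\sqrt3$. Hence

$$
\omega(\text{triangle of side }2s)=\kappa^s\,3^{s^2/2}\prod_{h=0}^{s-1}(h!)^2=\frac{3^{s(s+1)/2}}{(2\pi)^{2s}}\prod_{h=0}^{s-1}(h!)^2 .
$$

**Collinear triangles of side 2.** Let $H$ consist of $s$ non-overlapping such triangles with central monomers $n_1u,\dots,n_su$. Here the $n_a$ are integers, and $u=(u_1,u_2)\in\mathbb Z^2$ is primitive with $3\mid u_1-u_2$. This is Ciucu's condition on the slope, and it says that $e_u=1$ on $Z$.

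The rows of $M(H)$ belong to the functions $ge_{n_au}$ with $g\in\{e^{-\mathrm i\theta},e^{-\mathrm i\phi}\}$. For an integer $\nu$, the value $D^h(ge_{\nu u})(\xi)$ is a polynomial in $\nu$ of degree $h$, with leading coefficient $g(\xi)\lambda_u(\xi)^h$.

So $M(H)$ is the product of $V\otimes I_2$, where $V$ is the Vandermonde matrix of $n_1,\dots,n_s$, and a block triangular matrix. The $h$-th diagonal block of the latter has determinant of modulus $\sqrt3\,|u|^{2h}$. Thus

$$
\omega(H)=\Big(\frac{\sqrt3}{2\pi}\Big)^{2s}\prod_{a<b}|n_au-n_bu|^2 .
$$

This is Proposition 2.2 of [C1]. Inserting it into our theorem gives Theorem 2.1 of [C1].

## 7. Holes that are not pure

We indicate the changes to Section 5.

In Step 1, suppose that $s_i\ge0$ and that $H_i$ has $d_i$ left monomers. Triangularizing $M(H_i)$ now gives $d_i$ initial rows, followed by the rows of functions $f_{i,k,\alpha}$. These satisfy (3), and also

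$$
\langle f_{i,k,\alpha}\,e_{-\ell}\rangle=0\quad\text{for every left monomer }\ell\text{ of }H_i.\tag{8}
$$

Formula (4) acquires a factor $|\det A_i|$, where $A_i$ is the top left $d_i\times d_i$ block. If $s_i<0$, use $-H_i$ as before, which exchanges the roles of rows and columns.

Apply these operations to $M(H)$. Call the rows $(i,k,\alpha)$ and the columns $(j,k',\beta)$ and $(h,\xi)$ *outer*, and scale them as in Step 2. Call all other rows and columns *inner*, and leave them unscaled. Before scaling, the entries involving an inner row or column are as follows.

- Within one hole, the inner rows and columns meet in $A_i$ or its transpose. The inner–outer entries vanish by (8).
- Between different holes, Lemma 2 and (3) apply. An inner–inner entry is $O(R^{-1})$. An entry in row $(i,k,\alpha)$ is $O(R^{-k-1})$. An entry in column $(j,k',\beta)$ is $O(R^{-k'-1})$.
- Every entry in column $(h,\xi)$ is $O(R^h)$.

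With the inner indices first, the scaled matrix is therefore

$$
\begin{pmatrix}A+O(1/R)&O(1)\\ O(1/R)&\widetilde M\end{pmatrix}.
$$

Here $A$ is block diagonal with $|\det A|=\prod_i|\det A_i|$, and $\widetilde M$ satisfies (5)–(7) as before. The determinant has modulus $\prod_i|\det A_i|\cdot|\det\widetilde M|+O(1/R)$. The new factors are exactly those acquired by (4), so Step 3 ends as before. This proves the theorem for all holes. ∎
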